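\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Representation Type of the Partition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the partition algebra $P_n(\delta)$ is of finite, tame or wild type, for every degree, parameter and characteristic $p$. For odd $p$ we do the same for every block. Two families of blocks are tame precisely when $p\le 7$, and at $p=7$ they are governed by tubular algebras of type $(2,3,6)$.
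\end{abstract}
\maketitle

\section{Introduction}

The partition algebra $P_n(\delta)$ arose in the work of Martin \cite{Mar94} and Jones \cite{Jon} on the Potts model. It has a basis of set partitions of $2n$ points, drawn as diagrams. Diagrams are multiplied by stacking, and each closed component is replaced by the scalar $\delta$. For $\delta=N\geq 2n$ one obtains the centraliser of $\sym N$ on the $n$th tensor power of its permutation module, over any commutative ring \cite{BDM,HR}. Partition algebras are the endomorphism algebras from which Deligne's category $\mathrm{Rep}(\sym t)$ is built \cite{CO}, and $P_n(1)$ is the algebra of the partition monoid.

Their structure in characteristic zero is known \cite{DW,Mar96,MS}. Over any field they are cellular, by Xi \cite{Xi}. In characteristic $p$, a parameter outside $\Fp$ leads back to the symmetric groups; see Hartmann--Henke--Koenig--Paget \cite{HHKP}. For $0\ne\delta\in\Fp$ the blocks were found by Bowman--De~Visscher--King \cite{BDK}. The decomposition matrices for $n<p$ were obtained by King \cite{Kin} and Shalile \cite{Sha}, and King also treated $(n,\delta)=(p,-1)$. The representation type is known for the closely related Schur algebras \cite{DEMN} and Hecke algebras of type $A$ \cite{EN}. For partition algebras with $\delta\in\Fp$ and $n\ge p$ it appears to have been open. We give the complete answer. Here ``tame'' excludes finite type.

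\begin{thm}\label{T:main}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $n\ge1$ and let $\delta\in k$.
\begin{enumerate}
\item If $p=0$, then $P_n(\delta)$ has finite type.
\item If $p>0$ and $\delta\notin\Fp$, then $P_n(\delta)$ has finite type for $n<2p$, and it is tame for $p=2$ and $n\in\{4,5\}$.
\item If $p>0$ and $\delta\in\Fp$, then $P_n(\delta)$ has finite type for $n<p$. It is tame if $(n,\delta)=(p,-1)$, and also if $p\le7$ and $(n,\delta)$ is $(p,-2)$ or $(p+1,-1)$.
\end{enumerate}
In all remaining cases $P_n(\delta)$ is wild.
\end{thm}

For odd $p$ we deduce this from a classification of blocks. The \emph{labels} of a block are the partitions indexing its cell modules.

\begin{thm}\label{T:blocks}
Let $p$ be odd and $\delta\in\Fp$. Let $B$ be a block of $P_n(\delta)$, and let $r$ be the number of its labels that are $p$-cores. If all labels are $p$-cores, then $B$ has finite type. If there are other labels and they all have the same size, then $B$ is tame when $r=1$, and when $r=2$ and $p\le7$. In all remaining cases $B$ is wild.
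\end{thm}

The proof uses idempotent truncation and a version of Scopes' equivalences \cite{Sco} to reach a short list of minimal blocks. Most of these are shown to be wild from their Ext quivers. For the two borderline families, eigenvalues of a central element modulo $p^2$ determine the relations. We then cut a covering of the resulting algebra into tubular pieces, using Ringel's theory \cite{Rin} in the manner of de~la~Pe\~na--Tom\'e \cite{PT}.

Section~\ref{S:pre} contains background, and Section~\ref{S:red} the two reduction lemmas. Section~\ref{S:H} deals with the algebras underlying the borderline cases. Both theorems are proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:pre}

\subsection{Representation type}
We replace algebras by their basic algebras, view modules as quiver representations, and name a path by its sequence of vertices. Cartan numbers are written $\gamma(i,j)$. If $A$ has a duality fixing the simple modules, its Ext quiver is symmetric and we regard it as a graph $\Gamma(A)$.

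\begin{lem}\label{L:tools}
Let $A$ be a finite-dimensional algebra.
\begin{enumerate}
\item If a quotient of $A$, or $eAe$ for an idempotent $e$, is wild or of infinite type, then so is $A$.
\item Factoring out the socle of a projective-injective indecomposable module loses only that indecomposable module.
\item Special biserial algebras are not wild, and string algebras without bands have finite type \cite{BR,WW}.
\item If a component of $\Gamma(A)$ properly contains a cycle of length at least $3$, an extended Dynkin tree, or an edge with a loop at both ends, then $A$ is wild.
\item Let $A$ be graded by path length, and let $R$ be the covering with vertices $i_t$ $(t\in\Z)$ and an arrow $i_t\to j_{t+1}$ for each arrow $i\to j$. If $R$ has a wild finite full subcategory, then $A$ is wild. If it has none and is locally support-finite, then $A$ is not wild \cite{DS}.
\item A triangular algebra whose Tits form is negative on a non-negative vector is wild \cite{Pe}.
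\end{enumerate}
\end{lem}

Part (4) is the separated quiver criterion for $A/\rad^2A$, since the separated quiver is the bipartite double cover of $\Gamma(A)$. Part (5) always applies to $A/\rad^3A$. We also use the following immediate consequence of the definition of the quiver.

\begin{lem}\label{L:omit}
Suppose that $e$ omits a single vertex $t$. Every edge of $\Gamma(A)$ away from $t$ is an edge of $\Gamma(eAe)$. An edge of $\Gamma(eAe)$ is an edge of $\Gamma(A)$ unless both its ends are adjacent to $t$.
\end{lem}

\subsection{Cell modules}
For this subsection see \cite{BDK,DW,Xi}. Write $P_n=P_n(\delta)$, and let $J_m$ be the ideal spanned by diagrams with at most $m$ propagating blocks. Then $P_n/J_{n-1}=k\sym n$. For $1\le m\le n$, joining the last $n-m+1$ strands gives an idempotent $e_m$ which generates $J_m$, and $e_mP_ne_m\cong P_m$. Thus wildness and infinite type pass from $P_m$ to $P_n$.

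A half diagram of degree $m$ is a set partition of $\{1,\dots,n\}$ with $m$ marked blocks. A $k\sym m$-module $W$ gives a $P_n$-module $\Delta(W)$, with one copy of $W$ for each such half diagram. This functor is exact, and the cell modules are $\Delta(\lambda)=\Delta(S^\lambda)$ for $|\lambda|\le n$. For a simple $k\sym m$-module $D$, the top $L(D)$ of $\Delta(D)$ is simple, and we say that it has degree $m$. This gives all simple modules, where $m=0$ is excluded if $\delta=0$. We denote the vertex $L(D)$ by $D$, or by $\lambda$ if $D=S^\lambda$.

If $P(D)$ is the projective cover of $D$, then $\Delta(P(D))$ is the projective cover of $L(D)$ over $P_n/J_{m-1}$. All factors of $\rad\Delta(D)$ have degree greater than $m$. Those in its top are exactly the neighbours of $D$ of higher degree.

\begin{lem}[\cite{DW,Mar96}]\label{L:pair}
Let $|\mu|\le n$, and let $\mu/\lambda$ be a strip in one row whose last node has content $d-|\lambda|$, where $d\in\Z$. In characteristic zero with parameter $d$, the module $\Delta(\lambda)$ has a submodule $L(\mu)$. Hence, if $d\equiv\delta\pmod p$, then $L(D)$ is a factor of $\Delta(\lambda)$ over $k$ for every factor $D$ of $S^\mu$.
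\end{lem}

The last assertion follows by reduction modulo $p$ in degree $n=|\mu|$.

A weight one block of a symmetric group is a Brauer line with $p-1$ simple modules \cite{JK}. For $\sym p$ we put $h_j=(p-j,1^j)$. We write $D_j$, for $0\le j\le p-2$, for the simple module whose projective cover has character $h_j+h_{j+1}$.

\subsection{Young modules}
Until the last proof of the paper, $p>0$ and $\delta\in\Fp$. In partitions and inequalities we take $0\le\delta<p$. Let $\cO$ be the ring of Witt vectors of $k$. Choose $N\ge2n$ with $N\equiv\delta$, and put $V=\cO^N$. Then $P_n$ is the reduction of $\End_{\cO\sym N}(V^{\otimes n})$. The vertex $D$ corresponds to an indecomposable summand $Y(D)$ of $V^{\otimes n}$. The multiplicity in $Y(D)$ of the character $\lambda[N]=(N-|\lambda|,\lambda_1,\lambda_2,\dots)$ is $[\Delta(\lambda):L(D)]$. We put $Y(\emptyset)=\cO$ also when $\delta=0$.

\begin{lem}\label{L:young}
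\begin{enumerate}
\item If $D$ has degree $m$, then $[\Delta(\lambda):L(D)]\le\sum_\mu[S^\mu:D]$, summed over the $\mu\vdash m$ for which $\mu/\lambda$ is a horizontal strip.
\item If $\delta<n\le\delta+p$, the factors of $\Delta(\emptyset)$ are $L((\delta+1))$ and, for $\delta\ne0$, also $L(\emptyset)$. Each occurs once.
\end{enumerate}
\end{lem}

\begin{proof}
The module $V^{\otimes m}$ is a sum of permutation modules $M^{(N-j,1^j)}$ with $j\le m$. Comparing the constituents $\lambda[N]$ with $|\lambda|=m$ shows that $Y(D)$ is a summand of $\Ind_{\sym{N-m}\times\sym m}^{\sym N}(\cO\otimes P(D))$, with $P(D)$ lifted to $\cO$. Pieri's rule gives (1).

The trivial character occurs once in $M^{(N-j,1^j)}$, namely in its Scott module. This summand depends only on a Sylow $p$-subgroup of $\sym{N-j}$, which is its vertex \cite{Bro}. It is $\cO$ for $j\le\delta$, and one fixed non-trivial module for $\delta<j\le\delta+p$. The latter first occurs in degree $\delta+1$, so it is $Y((\delta+1))$ by (1).
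\end{proof}

\subsection{Blocks}\label{SS:blocks}
Put $\beta(\lambda)=\{\lambda_i-i:i\ge1\}$, so that $\beta(\lambda[N])+1=\beta(\lambda)\cup\{N-|\lambda|\}$. Fix a block of $\sym N$ with core $\alpha$. Let $b_0>\dots>b_{p-1}$ be the largest elements of $\beta(\alpha)+1$ in the $p$ residue classes. Define cores $\kappa_i$ by
\[\beta(\kappa_i)=(\beta(\alpha)+1)\setminus\{b_i\},\qquad\text{so that}\quad|\kappa_i|=|\alpha|-b_i.\]
Then $\lambda[N]$ has core $\alpha$ exactly when the core of $\lambda$ is some $\kappa_i$.

These $\lambda$, with $|\lambda|\le n$, are the labels of one block of $P_n$. This is proved in \cite{BDK} for $\delta\ne0$, and the following argument covers every $\delta$. The labels of a given size form one block of a symmetric group. Unless this block is $\{\kappa_0\}$, it contains a $\mu$ with a vacant position $y\equiv\delta-|\mu|$ below some bead. Moving the first bead above $y$ down to $y$ gives a smaller label, which is linked to $\mu$ by Lemma~\ref{L:pair}.

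Let $B(n,\delta)$ be the block with label $\emptyset$. Here $\alpha=(\delta)$, and $b$ is $(\delta,-1,\dots,-p)$ with $\delta-p$ deleted. For odd $p$, the labels of $B(p,\delta)$ are the $h_j$ and the $p-\delta$ cores
\[\emptyset,\ (\delta+1),\ (\delta+1,1),\ \dots,\ (\delta+1,1^{p-2-\delta}).\]
Passing to $B(p+1,-2)$ adds the label $(p-1,1,1)$. Passing to $B(p+1,-1)$ and then to $B(p+2,-1)$ adds $(p,1)$ and then $(p,1,1)$.

\section{Adjacent degrees and translation}\label{S:red}

For a $k\sym{n-1}$-module $W$, let $x$ be the Jucys--Murphy endomorphism $g\otimes w\mapsto\sum_{i<n}g(i,n)\otimes w$ of $\Ind W$. Put $X_W=\delta-n+1-x$. The generalised kernel of $X_W$ is the $i$-induction of $W$ for the residue $i=\delta-n+1$ \cite{Kle}.

\begin{lem}\label{L:gram}
The largest submodule of $\Delta(W)$ annihilated by $J_{n-1}$ is isomorphic to $\ker X_W$. In particular $\rad\Delta(D)\cong\ker X_D$ for simple $D$. If $W$ is a non-split extension of simple modules $D,D'$ and $\dim\ker X_W=\dim\ker X_D+\dim\ker X_{D'}$, then $D$ and $D'$ are adjacent in $\Gamma(P_n)$.
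\end{lem}

\begin{proof}
This submodule is the kernel of the Gram operator on half diagrams. A half diagram of degree $n-1$ has either an unmarked singleton or a marked pair, and those of the first kind span $\Ind W$. The Gram operator is $\left(\begin{smallmatrix}\delta&G^*\\G&1\end{smallmatrix}\right)$. Here $G$ joins the singleton to each of the other points, and $G^*$ splits either point off the pair. Thus $G^*G=n-1+x$, and the kernel is isomorphic to $\ker(\delta-G^*G)$.

Under the last hypothesis, $\Delta(W)/\ker X_W$ has factors $L(D)$ and $L(D')$. It does not split, since applying $e_{n-1}$ returns $W$.
\end{proof}

\begin{cor}\label{C:hook}
Let $n=p$ be odd, $\delta\le p-2$ and $j=p-2-\delta$. Then $\rad\Delta((\delta+1,1^j))\cong\rad P(D_j)$.
\end{cor}

\begin{proof}
The generalised kernel is projective with character $h_j+h_{j+1}$, so it is $P(D_j)$. On its lift, $x$ has eigenvalues $\delta+1$ and $\delta+1-p$. They differ modulo $p^2$ and the endomorphism ring is local, so $x$ is not scalar modulo $p$. Hence $X$ maps $P(D_j)$ onto its socle.
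\end{proof}

Consider a block whose labels have weight at most one. Let $\kappa_0,\dots,\kappa_{r-1}$ be the cores among them. Let $I$ be the set of $i$ for which the weight one partitions with core $\kappa_i$ are labels. The \emph{pattern} of the block consists of $r$, $I$ and the integers $\lfloor(b_i-b_j)/p\rfloor$ for $i<j<r$.

\begin{lem}\label{L:scopes}
Blocks with the same pattern, for possibly different $n$ and $\delta$, are Morita equivalent. Here the vertex $Y(\emptyset)$ is adjoined to $B(n,0)$.
\end{lem}

\begin{proof}
Call a core $\alpha$ admissible if it has the prescribed integer parts, and $b_i-b_j>p$ whenever $i\in I$ and $j\ge r$. The cores of our two blocks are admissible, because $|\kappa_i|+p\le n<|\kappa_j|$ for such $i,j$. Let $\Pi(\alpha)$ be the set of partitions specified by $r$ and $I$.

Cores correspond to the dominant alcoves for the hyperplanes $b_i-b_j\in p\Z$, and the admissible ones fill a convex region. So it suffices to compare admissible cores $\alpha\subset\alpha'$ separated by one wall $b_i-b_j=lp$, where $i<j$. Necessarily $j\ge r$ and $l\ge1$, and $l\ge2$ if $i\in I$. The core $\alpha'$ arises by exchanging the adjacent runners containing $b_i$ and $b_j$, which adds $l$ nodes of one residue.

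Take $N$ large and let $\lambda\in\Pi(\alpha)$ have core $\kappa_t$. In $\beta(\kappa_t)$ the first of these runners has an excess of $l$ beads over the second, or $l-1$ if $t=i$. This excess is at least the weight of $\lambda$. Also, the bead $N-|\lambda|$ is not on the second runner. So $\lambda[N]$ has $l$ addable nodes of our residue and no removable one. Adding them all gives a bijection $\Pi(\alpha)\to\Pi(\alpha')$.

Let $F=f^{(l)}$ and $E=e^{(l)}$ be the divided power functors for this residue. They are exact and biadjoint \cite{Kle}. If $L$ is a factor of one of these $\lambda[N]$, then $eL=0$, so $[EFL]=[L]$ by the $\mathfrak{sl}_2$ relations. For a module $M$ with only such factors, the unit $M\to EFM$ is therefore injective, and hence bijective. The same argument applies to $FE$.

Both functors take summands of tensor powers of the permutation module to sums of such summands. They thus match the indecomposable summands having all constituents in $\Pi(\alpha)$ with those for $\Pi(\alpha')$, and preserve homomorphisms over $k$. For each of our two blocks, these summands are exactly its modules $Y(D)$.
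\end{proof}

\section{The algebras $H(a,b)$}\label{S:H}

For $a\ge2$ and $b\ge1$, consider the tree with centre $c$ and three arms
\[s;\qquad u=u_1,\ w=u_2,\ u_3,\dots,u_a;\qquad v=v_1,\ v_2,\dots,v_b.\]
Let $H(a,b)$ be given by the double of this tree, with the relations
\[csc+cuc+cvc=0,\qquad ucu=uwu,\]
and with every path of length two equal to zero except these five and $scs$, $scu$, $ucs$. It follows that $ucsc=cscu=cucu=cscsc=0$.

\begin{thm}\label{T:H}
The algebras $H(2,4)$ and $H(5,1)$ are not wild.
\end{thm}

We recall what we need from \cite[4.7, 5.1, 5.2]{Rin}. A branch extension or coextension $U$ of a tame concealed algebra is tubular if its tubular type is $(2,3,6)$. Then the non-sincere positive radical vectors of $U$ have exactly two supports, $C_0$ and $C_\infty$. Both are tame concealed, and $U$ is a branch extension of $C_0$ and a branch coextension of $C_\infty$. The indecomposable modules fall into classes
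\[\mathcal P,\quad\cT_0,\quad\cT_q\ (0<q<\infty),\quad\cT_\infty,\quad\mathcal Q,\]
with no maps from a class to an earlier one. The class $\cT_\infty\cup\mathcal Q$ contains the injective modules and the regular $C_\infty$-modules. Its members restrict to sums of regular and preinjective $C_\infty$-modules. The dual statements hold for $\mathcal P\cup\cT_0$ and $C_0$.

\begin{proof}[Proof of Theorem~\ref{T:H}]
\emph{Step 1: the covering.} All paths through $u_i$ $(i\ge3)$ or $v_i$ $(i\ge2)$ vanish. Split each of these nodes into a source and a sink, as in \cite{MV}. Every $H(a,b)$-module is the restriction of a module over the new algebra, so it suffices to treat that algebra.

Let $R$ be the component of its covering with vertices $c_t,w_t$ for even $t$ and $s_t,u_t,v_t$ for odd $t$. To each $v_t$ are attached two alternately oriented lines $I(v_t)$ and $O(v_t)$, each with $b-1$ vertices. They are joined to $v_t$ by an incoming and an outgoing arrow respectively. Likewise $w_t$ carries lines $I(w_t)$ and $O(w_t)$, each with $a-2$ vertices. The reflection $\rho:t\mapsto-t$, which exchanges $I$ and $O$, is an anti-automorphism of $R$. Define full subcategories
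\begin{align*}
U_0&=\{s_{-1},c_0,w_0,s_1,u_1,v_1,c_2\}\cup O(w_0)\cup I(v_1),\\
U_1&=\{s_{-1},u_{-1},c_0,w_0,s_1,u_1,v_1\}\cup O(w_0)\cup I(v_1),
\end{align*}
and put $U_2=\rho U_1$ and $U_3=\rho U_0$. For all $j\in\Z$, let $U_{j+4}$ be $U_j$ shifted by $-2$, and put $K_j=U_j\cap U_{j+1}$. From now on in this proof, subscripts of vertices are degrees in the covering. We denote thin indecomposable modules by their supports.

\emph{Step 2: each $U_j$ is tubular, with $C_0=K_{j-1}$ and $C_\infty=K_j$.} The category $K_{-1}=\{c_0,s_1,u_1,v_1,c_2\}$ is the canonical algebra of type $(2,2,2)$. Its simple regular modules include $(u_1)$, and also $(v_1)$ and $(c_0,s_1,u_1,c_2)$, which share another tube. We obtain $U_0$ by attaching to these modules the branches $\{w_0\}\cup O(w_0)$, $I(v_1)$ and $\{s_{-1}\}$. Its type is $(2,a+1,b+2)$, a permutation of $(2,3,6)$.

The category $K_1=\{s_{\pm1},u_{\pm1},c_0,w_0\}$ is tame concealed of type $\widetilde D_5$ \cite{HV}. Its radical vector is $2$ at $c_0$ and $1$ elsewhere. The defect of a dimension vector $d$ is, up to sign, $d(s_{-1})+d(u_{-1})-d(s_1)-d(u_1)$. The tube of rank three has mouth $(w_0)$, $(s_{-1},c_0,u_1)$, $(u_{-1},c_0,s_1)$, and $(c_0)$ lies on the mouth of a tube of rank two. Now $U_1$ is the coextension of $K_1$ by the branch $\{v_1\}\cup I(v_1)$ at $(c_0)$ and the branch $O(w_0)$ at $(w_0)$. Its type is again $(2,a+1,b+2)$.

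Finally, $K_0$ is a tree with the single relation $s_{-1}c_0v_1=0$. Its Tits form vanishes on the vector $h$ given by
\begin{equation}\label{E:h}
\begin{array}{c|ccccc}
(a,b)&c_0&s_1&s_{-1}&u_1,w_0,O(w_0)&v_1,I(v_1)\\\hline
(2,4)&6&3&1&4,2&4,3,2,1\\
(5,1)&6&3&2&5,4,3,2,1&2
\end{array}
\end{equation}
So $K_0$ is the second tame concealed subcategory of both $U_0$ and $U_1$. Reflection and shift give the claim for all $j$.

\emph{Step 3: splitting.} Every arrow of $R$ lies in some $U_i$, and every vertex lies in consecutive $U_i$. Fix $j$. Let $R^-$, respectively $R^+$, consist of the vertices outside $U_j$ that lie in some $U_i$ with $i>j$, respectively $i<j$. No arrow joins $R^-$ and $R^+$.

The following table lists the sources $y$ of all arrows entering $U_j$. They lie in $R^-$. It also lists the submodules which these arrows generate in the restriction to $U_j$ of the projective module at $y$. The word ``regular'' refers to $K_j$, and ``injective'' to $U_j$.
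\[\small\begin{array}{c|l|l}
j&y&\text{generated modules}\\\hline
0&u_{-1},\ v_{-1},\ I(w_0)&\text{quotients of the regular module }(c_0,w_0,s_1,u_1)\\
 &c_{-2}&\text{the injective }(s_{-1},c_0,s_1)\\\hline
1&v_{-1},\ I(w_0)&\text{the regular modules }(c_0),\ (w_0)\\
 &c_{-2}&\text{the regular modules }(s_{-1},c_0,s_1),\ (u_{-1},c_0,s_1)\\
 &w_{-2}&\text{the injective }(u_{-1})\\\hline
2&c_{-2}&\text{the regular module defining the extension }U_3\text{ of }K_2\\
 &w_{-2},\ I(v_{-1})&\text{the injectives }(u_{-1}),\ (v_{-1})\\\hline
3&s_{-3},\ u_{-3},\ v_{-3}&\text{quotients of the injective }(c_{-2},s_{-1},u_{-1},c_0,s_1)\\
 &w_{-2},\ I(v_{-1})&\text{the regular modules }(u_{-1}),\ (v_{-1})
\end{array}\]
The module in the first row is regular because it defines the extension $U_1$ of $K_0$.

Let $M$ be a finite-dimensional $R$-module. Write $M|_{U_j}=M'\oplus M^0\oplus M''$, where the summands of $M'$ lie in $\mathcal P\cup\cT_0$, those of $M''$ lie in $\cT_\infty\cup\mathcal Q$, and those of $M^0$ lie in the other classes. By the table, the arrows entering $U_j$ have images in $M''$. Dually, the arrows leaving $U_j$ end in $R^+$ and vanish on $M^0\oplus M''$. Thus
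\[M=(M'\oplus M|_{R^+})\oplus M^0\oplus(M''\oplus M|_{R^-})\]
is a decomposition of $R$-modules.

Suppose that $M$ is indecomposable and is not a module over any $U_j$. It equals the third summand for $j\ll0$ and the first for $j\gg0$. So for some $j$ it equals the third at $j$ and the first at $j+1$. Then $M$ is supported on $U_j\cup U_{j+1}$. Moreover $M|_{K_j}$ has neither preprojective nor preinjective summands, so it is regular. In particular, $R$ is locally support-finite.

\emph{Step 4: the remaining modules.} The category $U_j\cup U_{j+1}$ consists of $K_j$ together with extension and coextension branches. These are lines without relations, each attached to a simple regular module. So the restriction $Z=M|_{K_j}$ of a module as in Step 3 lies in a single tube, and this is one of the finitely many tubes carrying a branch.

Identify this tube with the nilpotent representations of an oriented cycle. For simple regular $E$, the space $\Hom(E,Z)$ becomes the kernel of the arrow leaving the vertex $E$. The dual of $\Hom(Z,E)$ becomes the cokernel of the arrow entering $E$. Hence $M$ is determined by an indecomposable nilpotent representation of the cycle with lines attached, in which each attaching arrow has zero composite with the adjacent arrow of the cycle. Each vertex of the cycle has at most one incoming and one outgoing attaching arrow. In bounded dimension these are modules over a string algebra without bands, so there are finitely many of them.

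Tubular algebras are tame, so $R$ is tame. Lemma~\ref{L:tools}(5) completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:blocks}}\label{S:proof}

We go through the minimal blocks in a series of lemmas, beginning with finite type.

\begin{lem}\label{L:finite}
A block whose labels are all cores has finite type.
\end{lem}

\begin{proof}
Adjoin $Y(\emptyset)$ if necessary, and write $i$ for the vertex $\kappa_i$. For $j<i$, the shape $\kappa_i/\kappa_j$ is a rim hook with at least $i-j$ rows. By Lemma~\ref{L:young}(1), the character of $Y(\kappa_i)$ is $\kappa_i[N]$ or $\kappa_i[N]+\kappa_{i-1}[N]$. So $\gamma(i,i)\le2$, $\gamma(i,i\pm1)\le1$, and all other Cartan numbers vanish.

Since $S^{\kappa_i}$ is simple projective, the radical endomorphisms at $i$ factor through lower tensor powers. They are therefore multiples of the path $i\to i-1\to i$. If $i\to i+1\to i$ is non-zero, the projective module at $i$ has simple socle $i$ and is injective. After factoring out these socles we have a string algebra in which all paths $i\to i+1\to i$ vanish. A band would have to contain such a path at its largest vertex, so there are no bands.
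\end{proof}

In the next four lemmas $p$ is odd.

\begin{lem}\label{L:r1}
The block $B(p,-1)$ is tame.
\end{lem}

\begin{proof}
Put $v=\emptyset$, $c=D_0$ and $u=D_1$. The projective module $\Delta(\emptyset)$ has factors $v,c$, and factoring out $v$ leaves the Brauer line. So $\Gamma$ is the line $v,D_0,\dots,D_{p-2}$. Distinct non-adjacent vertices have Cartan number zero, so the block is special biserial. The local algebra at $c$ has basis $1,cvc,cuc$. Its radical has square zero, because $\gamma(c,v)=\gamma(c,u)=1$. Hence the type is infinite.
\end{proof}

\begin{lem}\label{L:r2}
The blocks $B(p,-2)$ and $B(p+1,-1)$ are tame for $p\le7$ and wild for $p\ge11$.
\end{lem}

\begin{proof}
Let $B$ be either block. We name vertices and labels as follows, where $D_2$ is absent if $p=3$.
\[\begin{array}{c|c|ccccc|cccc}
B&(a,b)&c&s&u&w&v&\chi_0&\chi_1&\chi_2&\chi_3\\\hline
B(p,-2)&(2,p-3)&D_1&D_0&(p-1)&\emptyset&D_2&h_0&(p-1)&h_1&h_2\\
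B(p+1,-1)&(p-2,1)&D_0&(p,1)&D_1&D_2&\emptyset&(p,1)&h_1&h_0&\emptyset
\end{array}\]

\emph{The quiver.} Lemma~\ref{L:young}(2) describes the projective module $\Delta(\emptyset)$. In the first case, $\rad\Delta((p-1))\cong\rad P(D_0)$ by Corollary~\ref{C:hook}. In the second, $(-1)$-induction takes $h_0$ and $h_1$ to $(p,1)$ and kills the other hooks. So, by Lemma~\ref{L:gram}, $\rad\Delta(D_0)=L(s)$ and the other $\Delta(D_j)$ are simple.

Using the Brauer line and Lemma~\ref{L:omit}, we see that $\Gamma(B)$ is the tree with centre $c$ and arms of lengths $1,a,b$. The cell modules are multiplicity-free, and
\[\chi_0,\ \chi_1,\ \chi_2,\ \chi_3\quad\text{have factors}\quad\{s\},\ \{u,c,s\},\ \{c,s\},\ \{c,v\}.\]
The factors of every other cell module form an edge of one of the arms, or an end vertex. The module $\Delta(\chi_1)$ has top $u$, so it is uniserial. Thus $ucs\notin\rad^3B$, and dually $scu\notin\rad^3B$.

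\emph{Congruences.} Take $N=3p-2$ in the first case and $N=3p-1$ in the second, and lift the arrows to $\cO$. A closed path at $i$ acts on each constituent $\chi$ of $Y(i)$ by a scalar in $p\cO$. Let $\xi_{ij}(\chi)$ be the scalar for $iji$. It is symmetric in $i,j$, and we set it to zero unless both are factors of $\chi$. As $\Gamma(B)$ is a tree, longer closed paths act by products of such scalars, hence by elements of $p^2\cO$. Note also that an endomorphism of $Y(i)$ which vanishes modulo $p$ has all its scalars congruent modulo $p^2$.

The sum of all transpositions of $\sym N$ acts on $\lambda[N]$ by its content sum $z(\lambda)$. We have $z(h_1)=z(h_0)-p$. In the first case $z((p-1))=z(h_0)+p$, and in the second $z((p,1))=z(h_0)-2p$. So $z(\chi_0),z(\chi_1),z(\chi_2)$ are distinct modulo $p^2$. Expanding this central element as a combination of closed paths at $s$ shows that
\begin{equation}\label{E:distinct}
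0,\quad\xi_{cs}(\chi_1),\quad\xi_{cs}(\chi_2)\quad\text{are distinct modulo }p^2.
\end{equation}
In particular $scs\notin\rad^3B$.

\emph{The relations.} Suppose that $v$ is present. The radical of the local algebra at $c$ is two-dimensional. One of $cuc$ and $cvc$ survives in the Brauer line, and the other spans the paths through lower degrees. So they form a basis, and $csc=\theta\,cuc+\eta\,cvc$ for some scalars $\theta,\eta$. Evaluating a lift at $\chi_1,\chi_2,\chi_3$ gives
\begin{equation}\label{E:cong}
\xi_{cs}(\chi_1)-\theta\xi_{cu}(\chi_1)\equiv\xi_{cs}(\chi_2)\equiv-\eta\,\xi_{cv}(\chi_3)\pmod{p^2}.
\end{equation}
By \eqref{E:distinct}, both $\theta$ and $\eta$ are units and $\xi_{cu}(\chi_1)\notin p^2\cO$. The path $ucu$ acts by zero on the second constituent of $Y(u)$, so $ucu\ne0$ in $B$. If $w$ is present, then $uwu\ne0$ too: in the first case the radical at $u$ factors through lower degrees, and in the second $uwu$ survives in the Brauer line. Since $\gamma(u,u)=2$, these two paths are proportional.

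Let $p\ge5$. Rescaling arrows gives the two displayed relations of $H(a,b)$. Its zero relations between distinct vertices hold because the Cartan numbers vanish. The remaining zero relations are $2$-cycles at $\emptyset$ and at the $D_j$ with $j\ge2$. The first vanishes, since $\gamma(\emptyset,\emptyset)=1$. The projective module at such a $D_j$ has the same structure as $P(D_j)$, so it is injective, and the $2$-cycles lie in its socle. Modulo these socles, $B$ is therefore a quotient of $H(a,b)$. For $p=5,7$ this is a quotient of $H(2,4)$ or $H(5,1)$, so $B$ is not wild by Theorem~\ref{T:H}.

Let $p=3$. In $B(4,-1)$ only $w$ is missing. Every $B$-module extends to an $H(2,1)$-module by placing at $w$ the image of $ucu$. The zero relations hold because $\gamma(u,c)=1$.

In $B(3,-2)$ only $v$ is missing. The paths from $s$ to $c$ have basis $sc,scuc$, and $scsc$ vanishes in the Brauer line, so $scsc=\theta\,scuc$. Lift this equation and cancel the non-zero scalars by which $sc$ acts in $\chi_1$ and $\chi_2$. We get the first congruence of \eqref{E:cong}. As before, $\theta\ne0$, and $ucu$ is a non-zero multiple of $uwu$. The congruence determines $\theta$, so by symmetry $cscs=\theta\,cucs$. Thus $y=\theta\,cuc-csc$ is annihilated by all arrows on both sides. Placing the image of $y$ at $v$ and rescaling arrows extends every $B$-module to an $H(2,1)$-module. In both cases $B$ is a quotient of some $eH(2,1)e$, so it is not wild.

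For all $p$, the local algebra at $c$ has basis $1,cuc,cvc$ or $1,cuc,y$, and its radical has square zero. So $B$ has infinite type.

Finally let $p\ge11$. Since $scs,scu\notin\rad^3B$, the covering of $B/\rad^3B$ contains the category $K_0$ of Section~\ref{S:H}, for $(2,4)$ or $(5,1)$ respectively, with one more vertex at the end of its long arm. Let $\epsilon$ be the unit vector at that vertex, and take $h$ from \eqref{E:h}. The Tits form has value $-1$ on $2h+\epsilon$, so $B$ is wild.
\end{proof}

\begin{lem}\label{L:r3}
The blocks $B(p,\delta)$ for $0\le\delta\le p-3$, $B(p+1,-2)$ and $B(p+2,-1)$ are wild.
\end{lem}

\begin{proof}
We use Lemma~\ref{L:tools}(4) and (5) throughout.

(a) Let $1\le\delta\le p-3$ and $j=p-2-\delta$. By Corollary~\ref{C:hook}, the vertex $(\delta+1,1^j)$ is adjacent to $D_{j-1}$ and $D_{j+1}$. This gives a $4$-cycle, and the Brauer line has a further vertex since $p\ge5$.

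(b) Let $\delta=0$. Put $w=(1^{p-2})$, $u=(1^{p-1})$, $c=D_{p-3}$ and $s=D_{p-2}$. By Corollary~\ref{C:hook}, $\Delta(u)$ is uniserial with factors $u,c,s$. By Lemma~\ref{L:pair}, the factors of $\Delta(w)$ include $u$ and those of $S^{h_{p-3}}$.

Suppose $p\ge5$ and put $v=D_{p-4}$. Then $\rad\Delta(w)$ is a $P_p/J_{p-2}$-module involving $u$ and $v$. Over this algebra only the projectives at $u,c,s$ involve $u$, and only those at $c,v,D_{p-5}$ involve $v$. So $w$ has a neighbour in each of these two sets. If $w$ is adjacent to $c$, then $\Gamma$ properly contains $\widetilde D_4$. Otherwise $w$ has two neighbours in the tree formed by $u$ and the $D_j$. Then $\Gamma$ contains a cycle, and it does so properly because $c$ has three neighbours.

Suppose $p=3$. We have $\dim\Delta(w)=10$, $\dim L(w)=\dim\Delta(\emptyset)=5$ and $\dim L(u)=4$. So the factors of $\Delta(w)$ are $w,u,c$, once each. We obtain an edge by reduction from characteristic zero, as in \cite[Section 2]{EL}. At parameter $3$, the lattice $\Delta(w)$ has a pure sublattice $S^{(3)}$. The quotient reduces to a local module with factors $w,u$, so $w$ is adjacent to $u$. If $w$ is also adjacent to $c$, then $\Gamma$ properly contains a triangle.

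Otherwise $\Delta(w)$ is uniserial, so $wuc\notin\rad^3$. Modulo $w$, the local algebra at $c$ has basis $1,cuc,csc$. There $cuc$ annihilates its radical, since $\gamma(c,u)=1$, and $cscs$ is a multiple of $cucs$. So this radical has square zero, and $cuc,csc$ are independent modulo $\rad^3$. The covering of $B/\rad^3B$ now contains the path category on $c_0,u_1,s_1,c_2,w_0$. It is a $4$-cycle with an extra edge, hence wild.

(c) In $B(p+1,-2)$ let $t=(p-1,1,1)$, and keep the names of Lemma~\ref{L:r2}. By Lemma~\ref{L:young}(1), the only other cell modules that can involve $t$ are $\Delta(h_1)$ and $\Delta(h_2)$. Now $(-2)$-induction takes $h_1$ and $h_2$ to $t$ and kills the other hooks. By Lemma~\ref{L:gram}, the only neighbour of $t$ is $c=D_1$. All edges of $\Gamma(B(p,-2))$ persist, by Lemma~\ref{L:omit}. For $p\ge5$, the graph properly contains $\widetilde D_4$.

For $p=3$, the module $\Delta(P(D_0))$ has top $s$ and further factors $c,s,t$. Its radical layers must be $s$; $c$; $s\oplus t$. So $scs$ and $sct$ lie outside $\rad^3$. So does $scu$, since $\Delta(u)$ is uniserial. The path category on $s_0,c_1,s_2,u_2,t_2,w_1$ properly contains $\widetilde D_4$.

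(d) In $B(p+2,-1)$ let $t=(p,1,1)$. The only other cell modules that can involve $t$ have labels $(p,1)$, $h_1$ and $h_2$. Lemma~\ref{L:gram} shows that $t$ is adjacent to $s=(p,1)$. By Lemma~\ref{L:pair}, $t$ occurs in $\Delta(h_2)$. It does not occur in $\Delta(D_j)$ for $j\ne1$, since $D_j$ is then a factor of a hook other than $h_1,h_2$. So $\rad\Delta(D_1)=L(t)$, and the neighbours of $t$ are $s$ and $D_1$. By Lemma~\ref{L:omit}, $\Gamma$ contains the cycle $D_0,D_1,t,s$ and the edge from $D_0$ to $\emptyset$.
\end{proof}

\begin{lem}\label{L:ladder}
A block with pattern $r=2$, $I=\{0,1\}$, $b_0-b_1<p$ is wild.
\end{lem}

\begin{proof}
By Lemma~\ref{L:scopes} we may assume that $b_0-b_1=1$, $b_1-b_2>p$ and $n=|\kappa_1|+p$. Then $\kappa_1/\kappa_0$ is the only addable node of $\kappa_0$ of residue $\delta-n+1$. Induction $f$ with this residue is an equivalence between the two weight one blocks \cite{Sco}. Let $W$ be simple, or a non-split extension of two adjacent simple modules. Then $\End(fW)=k$, so $\ker X_W=fW$. By Lemma~\ref{L:gram}, $\Gamma$ contains both Brauer lines and an edge from each $D$ to $fD$. Thus it contains a $4$-cycle. It is connected and has further vertices, so the block is wild.
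\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:blocks}]
By Lemma~\ref{L:finite} we may assume that some label is not a core. If some label has weight at least two, then $B$ is wild by Lemma~\ref{L:tools}(1), because the corresponding block of a symmetric group is wild \cite{BD}. So let $|\kappa_0|+p\le n<|\kappa_0|+2p$. We truncate $B$ to smaller degrees and apply Lemma~\ref{L:scopes}.

If $r'\ge3$ cores are present in degree $|\kappa_0|+p$, that truncation has the pattern of $B(p,p-r')$ and is wild by Lemma~\ref{L:r3}. Assume otherwise. If $I=\{0\}$ and $r\le2$, then $B$ has the pattern of $B(p,-1)$, $B(p,-2)$ or $B(p+1,-1)$, and Lemmas~\ref{L:r1} and~\ref{L:r2} apply.

In the remaining case, truncate to the first degree in which $r=3$ or $1\in I$. Only one of these happens there, since the $|\kappa_i|$ are distinct modulo $p$. If $1\in I$, Lemma~\ref{L:ladder} applies. If $r=3$, then $b_1-b_2<p<b_0-b_2<2p$. The pattern is that of $B(p+1,-2)$ if $b_0-b_1<p$, and that of $B(p+2,-1)$ otherwise. Both are wild by Lemma~\ref{L:r3}.
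\end{proof}

It remains to consider characteristic two.

\begin{lem}\label{L:two}
Let $p=2$. Then $P_2(0)$, $P_2(1)$ and $P_3(1)$ are tame, while $P_3(0)$ and $P_4(1)$ are wild.
\end{lem}

\begin{proof}
The non-simple blocks of the first three algebras are $B(2,0)$, $B(2,1)$, $B(3,1)$, and the block of $P_3(1)$ with labels $(1),(3),(1^3)$. All except $B(3,1)$ have two vertices $i,j$, with $j$ of higher degree. Lemmas~\ref{L:young} and~\ref{L:gram} give $\gamma(i,j)\le1$ and $\gamma(i,i)\le2$. There is one loop at $j$, because the quotient by $i$ is $k[y]/(y^2)$. All products of a loop with a connecting arrow vanish, so these blocks are special biserial.

In $B(3,1)$, the kernel of $X_W=1+x$ is one copy of $S^{(2,1)}$, both for $W=k$ and for $W=k\sym2$. But $\Delta(k\sym2)$ has two factors $L((2,1))$. So it has no quotient which is a self-extension of $L((2))$. Hence $\Gamma$ is the line $\emptyset,(2),(2,1)$ without loops. Its ends have Cartan number zero, so this block too is special biserial.

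Next we show that the type is infinite. For $B(2,1)$ take $N=5$. Then $Y(j)$ is the principal block component of $M^{(3,1,1)}$, and the loop can be taken as $1+\tau$, where $\tau$ exchanges the two tensor factors. It has square zero over $k$, so the local algebra at $j$ is $k[y,y']/(y,y')^2$.

For $B(2,0)$ take $N=4$. Then $Y(i)=V$, and $Y(j)$ is the projective Young module $Y^{(2,1,1)}$. Two-point stabilisers in $\sym4$ have even order, so no non-zero endomorphism of $k^4$ factors through a projective module. As $\gamma(i,i)=2$, there is a loop at $i$ as well. The separated quiver is $\widetilde A_3$.

In $P_3(0)$, the kernel of $X_W=x$ has dimension $1$ for $W=k$ and dimension $2$ for $W=k\sym2$. So there is a loop at $(2)$ and an edge from $(2)$ to $(3)$. There is also a loop at $(3)$, coming from $k\sym3$, and the block has the further vertex $(1)$. Thus $P_3(0)$ is wild.

Finally, $\Gamma(k\sym4)$ is an edge with a loop at both ends. In $P_4(1)$, the operator $X=x$ is nilpotent on $\Ind S^{(2,1)}$. So $(2,1)$ is adjacent to one of these two ends, and $P_4(1)$ is wild.
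\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In characteristic zero the non-simple blocks are known by quiver and relations \cite{CO,DW,Mar96}. They are algebras of the kind treated in the proof of Lemma~\ref{L:finite}, or idempotent truncations of these. This gives (1).

For $\delta\notin\Fp$, the algebra is Morita equivalent to $\prod_{m\le n}k\sym m$ (compare \cite{HHKP}). Indeed, consider the Gram determinant of $\Delta(\Z\sym m)$ as a polynomial in $\delta$. It is monic, since the diagonal gives its unique term of highest degree. Its roots are integers, by semisimplicity at non-integral complex parameters \cite{MS}. So it does not vanish at $\delta$, and every $J_m/J_{m-1}$ is a full matrix algebra over $k\sym m$. Part (2) now follows from the classification for group algebras \cite{BD}.

Let $\delta\in\Fp$. If $n<p$, all labels are cores and Lemma~\ref{L:finite} applies. For $p=2$, use Lemma~\ref{L:two} and monotonicity in $n$. Let $p$ be odd. For $n=p$, only $B(p,\delta)$ has labels that are not cores, and Lemmas~\ref{L:r1}--\ref{L:r3} give its type. By Lemma~\ref{L:r3} and monotonicity, the only case left is $P_{p+1}(-1)$.

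Besides $B(p+1,-1)$, this algebra has just one block with a label that is not a core. It has $\kappa_0=(1)$, $b_0=p-2$, $b_1=0$ and $b_2\le-3$. So $r=2$, and its other labels have size $p+1$. By Theorem~\ref{T:blocks}, both blocks are tame for $p\le7$ and wild for $p\ge11$.
\end{proof}

\begin{rem}
Theorem~\ref{T:main} covers $p=2$, but we have not classified the individual blocks in that characteristic. The proof of Theorem~\ref{T:blocks} does not carry over as it stands, because weight two blocks of symmetric groups are then tame.
\end{rem}

\end{document}
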